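\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\tX}{\widetilde X}

\begin{document}

\title[The fundamental group of random $2$-complexes: a short proof]{The fundamental group of random $2$-complexes:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Babson, Hoffman and Kahle that the Linial--Meshulam complex $Y(n,p)$ asymptotically almost surely has a nontrivial hyperbolic fundamental group when $p=O(n^{-\epsilon})$ and $\epsilon>1/2$.

Earlier proofs rest on a topological classification of sparse $2$-complexes. We need no classification. Sparsity passes to the universal cover, where a parity count places every loop in a collapsible subcomplex of linear size. One lemma on shortcuts then yields both the isoperimetric inequality for sparse complexes and the local-to-global principle.
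\end{abstract}

\maketitle

\section{Introduction}

In this article we reprove the main theorem of Babson, Hoffman and Kahle \cite{BHK}, which shows that a random $2$-complex does not become simply connected until $p$ is about $n^{-1/2}$. The argument uses Euler's formula and linear algebra modulo $2$. From geometric group theory it takes only van Kampen's lemma and the description of hyperbolic groups by a linear isoperimetric inequality.

\begin{definition}
The {\bf Linial--Meshulam complex} $Y=Y(n,p)$ is obtained from the complete graph on $\{1,\dots,n\}$ by filling in each triangle with probability $p$, independently of the others. An event holds {\bf asymptotically almost surely (a.a.s.)} if its probability tends to $1$ as $n\to\infty$.
\end{definition}

Linial and Meshulam \cite{LM} proved that $H_1(Y;\Z/2\Z)$ vanishes at the threshold $p=2\log n/n$. The fundamental group survives much longer. It is a.a.s.\ trivial once $np^2-3\log n\to\infty$ \cite{BHK}, and Luria and Peled \cite{LP} showed that $p\geq c/\sqrt n$ suffices for any constant $c>\sqrt{27/256}$. Our subject is the opposite direction.

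\begin{theorem}[Babson--Hoffman--Kahle \cite{BHK}]\label{main}
Fix $\epsilon>\frac12$ and let $p=O(n^{-\epsilon})$. Then a.a.s.\ the group $\pi_1(Y(n,p))$ is hyperbolic and nontrivial.
\end{theorem}

Write $f_i(W)$ for the number of $i$-dimensional cells of a complex $W$. As in \cite{BHK}, a $2$-complex is called {\bf $\epsilon$-admissible} if $f_0(W)\geq\epsilon f_2(W)$ for each of its finite subcomplexes $W$. Small subcomplexes of $Y$ are $\epsilon$-admissible, and the heart of the matter is the following deterministic statement about the length $L$ and the area $A$ of loops.

\begin{theorem}[\cite{BHK}]\label{iso}
For each $\epsilon>\frac12$ there is a constant $\beta\geq1$ such that $A(\gamma)\leq\beta L(\gamma)$ for all contractible loops $\gamma$ in all finite $\epsilon$-admissible $2$-complexes.
\end{theorem}

The original proof first shows, by an induction over a class of stratified complexes, that a connected admissible complex is homotopy equivalent to a wedge of circles, spheres and projective planes. It then obtains a uniform constant by analyzing the multiplicities with which a minimal filling covers the faces. Costa and Farber \cite{CF} gave the simplest proof that we know of in the literature. They keep both steps, and derive the first from a case by case classification of minimal $2$-cycles. See \cite{CF2} for an extension to the multi-parameter model.

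We replace both steps by the next theorem and a short induction on length.

\begin{theorem}\label{hull}
Let $\epsilon>\frac12$, and let $\tX$ be the universal cover of a finite connected $\epsilon$-admissible $2$-complex. Every loop of length $r\geq1$ in $\tX$ lies in a finite subcomplex that collapses to a tree and has at most $4r/(2\epsilon-1)$ faces.
\end{theorem}

The reason for working in $\tX$ is that all $2$-cycles modulo $2$ can be destroyed there by deleting faces, while keeping $H_1=0$. After that, admissibility and parity force collapsibility. Spheres and projective planes never have to be identified.

Several of our tools come from earlier work. The Euler characteristic count in Lemma \ref{count} and the overall plan of Section \ref{outline} are from \cite{BHK}. Sorting faces by multiplicity, as in Lemma \ref{lift}, is a device used for fillings in \cite{BHK} and for random groups in \cite{Oll04}. Lemma \ref{collapse} is a mod $2$ counterpart of the description in \cite{CF} of closed complexes with $b_2=0$, which also involves a parity argument. Small mod $2$ fillings of a triangle in $Y$ are counted by Dotterrer, Guth and Kahle \cite{DGK}, and the use of homological fillings to detect hyperbolicity goes back to Gersten \cite{Gersten}. Lemma \ref{shortcut} adapts the rectangle inequality and the square root recursion of Bowditch \cite{Bowditch}; Ollivier \cite{Oll07} cuts diagrams in a similar way. The local-to-global principle is due to Gromov \cite{Gromov}, and we prove it by the minimal counterexample method of Papasoglu \cite{Pap} and \cite{BHK}. What we believe to be new is Theorem \ref{hull} and the route through it.

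Section \ref{outline} reduces Theorem \ref{main} to Theorem \ref{iso} and the local-to-global principle. We prove Theorem \ref{hull} in Section \ref{collapsible} and Theorem \ref{iso} in Section \ref{isoperimetric}. The appendix derives the local-to-global principle from Lemma \ref{shortcut}.

\section{Outline of Theorem \ref{main}}\label{outline}

\subsection{Notation}
A {\bf complex} is a simplicial complex of dimension at most $2$, and its $2$-cells are {\bf faces}. The {\bf degree} $\deg_W e$ of an edge $e$ is the number of faces of $W$ that contain it. A {\bf collapse} deletes an edge of degree $1$ together with its face. This preserves the homotopy type.

All homology has coefficients in $\Z/2\Z$. So a $2$-chain is a finite set $c$ of faces, and $\partial c$ is the set of edges lying in an odd number of them. The condition $H_2=0$ says that no nonempty $c$ has $\partial c=0$, and it is inherited by subcomplexes.

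A {\bf loop} $\gamma$ is a closed edge path, and $L(\gamma)$ is its number of steps. We say that $\gamma$ {\bf bounds} $c$ if $\partial c$ is the set of edges that $\gamma$ traverses an odd number of times. A path joining two points of $\gamma$ {\bf cuts} it into two loops $\gamma_1$ and $\gamma_2$, each made of the path and one of the two arcs of $\gamma$ between these points.

\begin{definition}
Take a finite connected graph in the $2$-sphere, with one complementary region called outer and all the others triangles. The graph together with the triangles is a {\bf diagram} $D$, and the walk around the outer region is its boundary loop. A {\bf filling} of a loop $\gamma$ in $X$ is a map $D\to X$ that takes each cell homeomorphically onto a cell and takes the boundary loop to $\gamma$. The {\bf area} $A(\gamma)$ is the least value of $f_2(D)$ over all fillings.
\end{definition}

We use two standard facts. The first is van Kampen's lemma \cite[Section 4]{Bridson}: a loop has a filling exactly when it is contractible, and $A(\gamma)$ is then the least number of moves across a face needed to contract it, where inserting or deleting a backtrack costs nothing. In particular
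\begin{equation}\label{subadd}
A(\gamma)\leq A(\gamma_1)+A(\gamma_2)
\end{equation}
whenever $\gamma$ is cut into contractible loops $\gamma_1$ and $\gamma_2$. The second is that a finite connected complex has a hyperbolic fundamental group if, for some constant $\rho$, all its contractible loops satisfy $A(\gamma)\leq\rho L(\gamma)$; see \cite{Gromov} or \cite[III.H.2 and III.$\Gamma$.2]{BH}.

\subsection{Reduction to the isoperimetric inequalities}
The following count will be used three times.

\begin{lemma}\label{count}
A finite connected complex $W$ with $H_2(W)=0$ satisfies
$$2f_0(W)-f_2(W)\leq 2+\sum_{e}\,(2-\deg_W e),$$
where the sum is over the edges of $W$.
\end{lemma}

\begin{proof}
The sum equals $2f_1-3f_2$, so the inequality says that $f_0-f_1+f_2\leq1$. This holds because the Euler characteristic is $1-\dim H_1(W)$.
\end{proof}

Randomness enters only through the next lemma. Let $\tau$ be the loop of length three through the vertices $1,2,3$.

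\begin{lemma}\label{random}
Fix $m$ and $\epsilon>\frac12$, and let $p=O(n^{-\epsilon})$. Then a.a.s.
\begin{enumerate}
\item every subcomplex of $Y$ with at most $m$ faces is $\epsilon$-admissible, and
\item $\tau$ bounds no set of at most $m$ faces of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count sets of $k\leq m$ faces that span exactly $v$ vertices. There are only finitely many pairs $(k,v)$ to consider.

If (1) fails, then $Y$ contains such a set with $v<\epsilon k$. The expected number of these is $O(n^vp^k)=O(n^{v-\epsilon k})=o(1)$.

If (2) fails, let $c$ be a smallest set of faces bounded by $\tau$, and let $W$ be the union of these faces. Then $H_2(W)=0$, since a nonempty $2$-cycle could be removed from $c$. Also $W$ is connected, since the faces of a component missing $\tau$ would form a $2$-cycle. The three edges of $\tau$ have odd degree in $W$, and all other edges have positive even degree. Lemma \ref{count} therefore gives $2v-k\leq5$. Three of the $v$ vertices are prescribed, so the expected number of such sets is $O(n^{v-3}p^k)=O(n^{v-3-k/2})=O(n^{-1/2})$.
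\end{proof}

The local-to-global principle, proved in the appendix, takes the following form.

\begin{theorem}\label{global}
Let $\beta\geq1$ and let $X$ be a complex. Suppose that $A(\gamma)\leq\beta L(\gamma)$ for all contractible loops in $X$ of area at most $18000\beta^2$. Then $A(\gamma)\leq2\beta L(\gamma)$ for all contractible loops in $X$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta$ from Theorem \ref{iso}, put $m=18000\beta^2$, and suppose that $Y$ has both properties in Lemma \ref{random}. A loop of area at most $m$ is contractible in the image of a minimal filling. This image has at most $m$ faces, so it is $\epsilon$-admissible, and Theorem \ref{iso} gives $A(\gamma)\leq\beta L(\gamma)$. By Theorem \ref{global}, every contractible loop in $Y$ has $A(\gamma)\leq2\beta L(\gamma)$. Hence $\pi_1(Y)$ is hyperbolic.

If $\tau$ were contractible, it would have a filling with at most $6\beta\leq m$ faces. It would then bound the set of faces of $Y$ that this filling covers an odd number of times, contrary to Lemma \ref{random}(2). Hence $\pi_1(Y)$ is nontrivial.
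\end{proof}

\begin{remark}
Property (1) of Lemma \ref{random} is inherited by subcomplexes. So a.a.s.\ the inequality $A\leq2\beta L$ holds in all subcomplexes of $Y$ at once, which is the strengthening of Theorem \ref{main} noted in \cite{CF}.
\end{remark}

\section{Collapsible subcomplexes of admissible 2-complexes}\label{collapsible}

Throughout this section $\epsilon>\frac12$. Theorem \ref{hull} requires two lemmas.

\begin{lemma}\label{lift}
If a connected complex $X$ is $\epsilon$-admissible, then so is its universal cover $\tX$.
\end{lemma}

\begin{proof}
Let $W\subseteq\tX$ be a finite subcomplex. For $i\geq1$, let $X_i$ be the union of those faces of $X$ that have at least $i$ lifts in $W$. Distinct lifts of a face are disjoint, so every vertex of $X_i$ also has at least $i$ lifts in $W$. Therefore
$$f_0(W)\geq\sum_i f_0(X_i)\geq\epsilon\sum_i f_2(X_i)=\epsilon f_2(W).\qedhere$$
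\end{proof}

\begin{lemma}\label{collapse}
A finite $\epsilon$-admissible complex with $H_2=0$ collapses to a graph.
\end{lemma}

\begin{proof}
Collapse for as long as possible, and suppose that some faces remain. Let $U$ be a connected component of their union. Every edge of $U$ has degree at least $2$ in $U$. Since $H_2(U)=0$, the boundary of the set of all faces of $U$ is a nonzero $1$-cycle, so it contains at least three edges. These edges have odd degree, hence degree at least $3$. Lemma \ref{count} now gives $2f_0(U)-f_2(U)\leq2-3<0$, which contradicts admissibility.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
The boundaries of the faces of $\tX$ span its space of $1$-cycles. Choose faces whose boundaries form a basis of this space, and let $Z$ consist of these faces and the whole $1$-skeleton of $\tX$. Then $H_1(Z)=H_2(Z)=0$, and $Z$ is $\epsilon$-admissible by Lemma \ref{lift}.

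Let $\gamma$ be a loop of length $r\geq1$. Let $\mathcal W$ be the family of finite connected subcomplexes $W\subseteq Z$ that contain $\gamma$ and have $\deg_W e\geq2$ for each of their edges $e$ not on $\gamma$. The image of $\gamma$ belongs to $\mathcal W$. By admissibility and Lemma \ref{count}, every $W\in\mathcal W$ satisfies
\begin{equation}\label{size}
(2\epsilon-1)f_2(W)\leq2f_0(W)-f_2(W)\leq2+2r\leq4r.
\end{equation}
We may therefore choose $W\in\mathcal W$ with the greatest number of faces.

We claim that $H_1(W)=0$. Let $z$ be a $1$-cycle in $W$, and write $z=\partial c$ for a finite set $c$ of faces of $Z$. Form $W'$ by adding to $W$ the faces in $c$, with their edges and vertices. An edge of $W'$ outside $W$ is not in $z$, so it lies in a positive even number of faces of $c$. Moreover $W'$ is connected, since the faces of a component disjoint from $W$ would form a nonzero $2$-cycle in $Z$. Thus $W'\in\mathcal W$. By maximality all faces of $c$ already lie in $W$, which proves the claim.

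By Lemma \ref{collapse}, $W$ collapses to a graph. This graph is connected and has $H_1=0$, so it is a tree. The bound on $f_2(W)$ is \eqref{size}.
\end{proof}

\section{Isoperimetric inequalities}\label{isoperimetric}

Theorem \ref{hull} bounds the number of faces needed to contract a loop, but not the number of times each face is used. It does give a chain of linear size, and we show that such a chain forces a long loop to have a shortcut.

\subsection{Shortcuts}
For $\lambda\geq1$ and $t\geq0$ put
$$g_\lambda(t)=\max\bigl\{\,t/2,\ t-6\sqrt{\lambda t}\,\bigr\}.$$
Then $t/2\leq g_\lambda(t)\leq t$, and $g_\lambda(t)=t-6\sqrt{\lambda t}$ for $t\geq144\lambda$. The square root term is there to pay for the shortcut.

\begin{lemma}\label{shortcut}
Let $K$ be a connected complex or a diagram, and let $\lambda\geq1$. Suppose that a loop $\gamma$ in $K$ of length $r\geq720\lambda$ bounds a set $c$ of at most $\lambda r$ faces. Then some simple edge path in $K$, possibly of length zero, cuts $\gamma$ into loops of lengths $r_1,r_2<r$ with
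$$g_\lambda(r_1)+g_\lambda(r_2)\leq g_\lambda(r).$$
\end{lemma}

\begin{proof}
Divide $\gamma$ into consecutive arcs $\alpha_1,\alpha_2,\alpha_3,\alpha_4$, each of length at least $\lfloor r/4\rfloor\geq r/5$. Let $d$ be the distance in the $1$-skeleton of $K$, and put
$$s=\min\{d(\alpha_1,\alpha_3),\ d(\alpha_2,\alpha_4)\}.$$
We first show that $s^2\leq|c|$.

Fix an integer $0\leq i<s$. Call an edge {\bf crossing} if its ends are at distances $i$ and $i+1$ from $\alpha_1$, that is, if exactly one end is within distance $i$ of $\alpha_1$. Every face has either no crossing edges or two. The arcs $\alpha_1$ and $\alpha_3$ contain no crossing edge, and $\alpha_2$ makes an odd number of steps along crossing edges.

Let $G_i$ be the graph whose vertices are the crossing edges, in which each face of $c$ with two crossing edges joins those two. Since $\gamma$ bounds $c$, the degree of a vertex $e$ of $G_i$ has the same parity as the number of steps that $\gamma$ makes along $e$. The degrees in a component of $G_i$ have an even sum, so $\gamma$ makes an even number of steps in each component. Some component receives an odd number of steps from $\alpha_2$, and it must then receive a step from $\alpha_4$ as well. So $G_i$ contains a path from an edge of $\alpha_2$ to an edge of $\alpha_4$. Consecutive crossing edges on this path lie in a common face, so their ends nearer to $\alpha_1$ are equal or adjacent. The path thus uses at least $d(\alpha_2,\alpha_4)\geq s$ faces of $c$. All of these faces are at distance exactly $i$ from $\alpha_1$, so different values of $i$ give different faces. Hence $s^2\leq|c|\leq\lambda r$.

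Now cut $\gamma$ along a geodesic of length $s$ between two opposite arcs. The resulting loops have lengths $r_1=x+s$ and $r_2=y+s$, where $x+y=r$ and $x,y\geq r/5\geq144\lambda$. Since $s\leq\sqrt{\lambda r}<r/5$, both are shorter than $\gamma$. Finally $\sqrt x+\sqrt y\geq\sqrt{r/5}+\sqrt{4r/5}>\frac43\sqrt r$, and so
\begin{align*}
g_\lambda(r_1)+g_\lambda(r_2)&\leq r+2s-6\sqrt\lambda\,(\sqrt x+\sqrt y)\\
&\leq r+2\sqrt{\lambda r}-8\sqrt{\lambda r}=g_\lambda(r).\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem \ref{iso}}
Let $X$ be finite and $\epsilon$-admissible. We may assume that it is connected. Contractible loops lift to loops in $\tX$, and fillings project back to $X$, so it is enough to treat loops in $\tX$. Put
$$\lambda=\max\Bigl\{1,\frac4{2\epsilon-1}\Bigr\},\qquad\beta=2^{720\lambda^2+1}.$$
We show by induction on $r=L(\gamma)$ that every loop $\gamma$ in $\tX$ has $A(\gamma)\leq\beta g_\lambda(r)$, which is at most $\beta r$. The case $r=0$ is trivial. For $r\geq1$, Theorem \ref{hull} places $\gamma$ in a subcomplex $W$ that has at most $\lambda r$ faces and collapses to a tree.

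Suppose that $r<720\lambda$. At each collapse of $W$, push the loop off the deleted edge and across the deleted face. If the current length is $k$, this takes at most $k$ moves and leaves a loop of length at most $2k$. We end with a loop in a tree, which has area zero. Hence
$$A(\gamma)\leq2^{f_2(W)}r\leq2^{720\lambda^2}r=\beta r/2\leq\beta g_\lambda(r).$$

Suppose that $r\geq720\lambda$. Since $H_1(W)=0$, the loop $\gamma$ bounds a set of at most $\lambda r$ faces. Lemma \ref{shortcut} cuts it into two shorter loops in $\tX$, of lengths $r_1$ and $r_2$. By \eqref{subadd} and induction,
$$A(\gamma)\leq\beta g_\lambda(r_1)+\beta g_\lambda(r_2)\leq\beta g_\lambda(r).$$
This completes the proof. \qed

\section*{Appendix: Local-to-global}

Here we apply Lemma \ref{shortcut} once more, this time inside a diagram.

\begin{proof}[Proof of Theorem \ref{global}]
Put $\lambda=5\beta$. We show that every contractible loop in $X$ satisfies $A(\gamma)\leq2\beta g_\lambda(L(\gamma))$, which is at most $2\beta L(\gamma)$. If not, choose a counterexample $\gamma$ of least area and, subject to this, of least length $r$. Then $A(\gamma)\geq1$ and $r\geq1$. Let $D\to X$ be a filling of $\gamma$ with $A(\gamma)$ faces.

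Some edge of $D$ separates a face from the outer region. Deleting this edge and face leaves a filling of a loop $\gamma'$ of length $r+1$, which differs from $\gamma$ by one move. The area of $\gamma'$ is less than that of $\gamma$, so $\gamma'$ is not a counterexample. Thus
$$f_2(D)=A(\gamma)\leq A(\gamma')+1\leq2\beta(r+1)+1\leq\lambda r.$$

If $r<720\lambda$, then $A(\gamma)\leq720\lambda^2=18000\beta^2$. The hypothesis gives $A(\gamma)\leq\beta r\leq2\beta g_\lambda(r)$, a contradiction.

If $r\geq720\lambda$, apply Lemma \ref{shortcut} to the boundary loop of $D$, which bounds the set of all faces of $D$. We obtain a simple path in $D$ that cuts the boundary loop into loops of lengths $r_1,r_2<r$. Let $\gamma_1$ and $\gamma_2$ be their images in $X$. Close the path up to a simple closed curve in the sphere by an arc through the outer region, joining the two positions at which the boundary loop was cut. The parts of $D$ on the two closed sides of this curve are fillings of $\gamma_1$ and $\gamma_2$. So each $\gamma_j$ is contractible, has area at most $A(\gamma)$, and is shorter than $\gamma$. Neither is a counterexample, and \eqref{subadd} gives
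$$A(\gamma)\leq2\beta g_\lambda(r_1)+2\beta g_\lambda(r_2)\leq2\beta g_\lambda(r),$$
again a contradiction.
\end{proof}

\end{document}
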